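\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\A}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}\newcommand{\M}{\mathrm{M}}
\newcommand{\D}{\mathrm{D}}\newcommand{\Q}{\mathrm{Q}}\newcommand{\SD}{\mathrm{SD}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\GO}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P\Omega}}\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Rad}{\mathbf{R}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\Nor}{\mathbf{N}}\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\F}{\mathbb{F}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ga}{\Gamma}\newcommand{\g}[1]{\mathrm{#1}}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]
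\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[$2$-Arc-transitive digraphs]{A computer-free determination of the smallest vertex-primitive $2$-arc-transitive digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin, Feng and Xia proved that a vertex-primitive $2$-arc-transitive digraph of valency at least $2$ has at least $30758154560$ vertices, and that exactly one digraph attains this bound. Their proof relies on many computations in \textsc{Magma}. We give a shorter proof that needs no machine calculation beyond published data on finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} we mean a finite set of vertices with an irreflexive antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. A digraph $\Ga$ is \emph{$(G,s)$-arc-transitive} if $G\leq\Aut(\Ga)$ is transitive on its $s$-arcs, and \emph{$G$-vertex-primitive} if $G$ is primitive on its vertices. We omit $G$ when $G=\Aut(\Ga)$. The \emph{valency} of a vertex-transitive digraph is the number of out-neighbors of a vertex.

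Praeger~\cite{P1989} found $s$-arc-transitive digraphs for every $s$ and every valency, and asked in~\cite{P1990} for vertex-primitive $2$-arc-transitive digraphs other than directed cycles. Giudici, Li and Xia~\cite{GLX2017} constructed one, $\Ga_p$, on the cosets of $\A_6$ in $\PSL_3(p^2)$ for each prime $p\geq7$ with $p\equiv\pm2\pmod5$. The number of vertices of $\Ga_7$ is
\[
n_0=30758154560.
\]
Yin, Feng and Xia~\cite{YFX} proved the following theorem, and our aim is a simpler proof of it.

\begin{theorem}\label{main}
Every vertex-primitive $2$-arc-transitive digraph of valency at least $2$ has at least $n_0$ vertices, and $\Ga_7$ is the only one, up to isomorphism, with exactly $n_0$ vertices.
\end{theorem}

The proof in~\cite{YFX} reduces to almost simple groups. It then uses \textsc{Magma} throughout, to search for factorizations, to calculate in Weyl groups and to test conjugacy. We know of no other proof; the later papers~\cite{YC,CY} aim at bounding $s$ for exceptional groups. We replace the computations by four arguments.
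\begin{enumerate}[(i)]
\item The two factors of a factorization cannot both fix nonzero vectors in a nontrivial self-dual irreducible module. This excludes imprimitive stabilizers in alternating groups and stabilizers of two complementary subspaces in classical groups.
\item One inner product in the reflection representation excludes all parabolic stabilizers.
\item Two lemmas on Frattini quotients and two Sylow arguments deal with local stabilizers.
\item The decisive case, $\A_6$ in dimension $3$, comes down to the equation $t+t^{-1}=-1/2$.
\end{enumerate}
The first two do not use the bound $n_0$. Some case analysis remains, mainly for sporadic groups. Like~\cite{YFX}, we rely on the classification of finite simple groups, the published lists of maximal subgroups and the Atlas~\cite{Atlas}. We do not use any lemma of~\cite{YFX}.

The reduction in Subsection~\ref{sec:red} follows~\cite{YFX}, and the idea of factorizing the stabilizer modulo its solvable radical comes from~\cite{GLX2019,YFX}. Lemma~\ref{normal}(a) extends~\cite[Lemma~2.14]{GLX2019}. The idea behind~(i) appears in the work of Dolfi, Guralnick, Praeger and Spiga~\cite{DGPS} on coprime subdegrees. The Sylow arguments are the classical ones of Burnside and Witt.

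\section{Preliminaries}

We write $\Rad(X)$ for the solvable radical of a group $X$, $X^{(\infty)}$ for its solvable residual, $\Phi(X)$ for its Frattini subgroup, and $n_r$ for the $r$-part of an integer $n$. The symbols $\bO_r$, $\bO^r$ and $\bO^{r'}$ have their usual meaning. We put $\PSL^+=\PSL$ and $\PSL^-=\PSU$, and $q=p^f$ for groups of Lie type. Group structures and class names are those of~\cite{Atlas}.

\subsection{Arc-transitive digraphs}

\begin{lemma}[{\cite[Lemma~2.2 and Corollary~2.11]{GX}}]\label{basic}
Let $\Ga$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph with a $2$-arc $(u,v,w)$. Then $G_v=G_{uv}G_{vw}$, and every nontrivial normal subgroup of $G$ is arc-transitive.
\end{lemma}

\subsection{Group factorizations}

Let $H=AB$. We use the following standard facts without comment.
\begin{itemize}
\item For all $h\in H$ we have $H=AB^h$ and $|A\cap B^h|=|A\cap B|$. In particular, $A$ and $B$ do not lie in conjugate proper subgroups.
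\item For each prime $r$, some Sylow $r$-subgroup of $H$ is a product of Sylow $r$-subgroups of $A$ and $B$.
\item The orbits of a normal subgroup of $A$ on the cosets of $B$ have equal length.
\end{itemize}

\begin{lemma}\label{vector}
Let $H=AB$, and let $W$ be a nontrivial irreducible $H$-module with a nondegenerate invariant bilinear form. Then $A$ and $B$ do not both fix nonzero vectors of $W$.
\end{lemma}

\begin{proof}
If $A$ fixes $a\neq0$ and $B$ fixes $b$, then $\langle a^h,b\rangle$ does not depend on $h\in AB$. So $b$ is orthogonal to the vectors $a^h-a$, which span $W$.
\end{proof}

Thus in a $2$-transitive action of $H$, one of $A$ and $B$ is transitive. By Sylow's theorem the same holds in a transitive action of prime degree.

For a section $V=Q/\Phi$ of $H$ and $X\leq H$, let $V_X$ be the image of $X\cap Q$ in $V$.

\begin{lemma}\label{sum}
Let $H=AB$, and let $\Phi\leq Q\leq N$ be normal subgroups of $H$ such that $Q$ is a $p$-group, $V=Q/\Phi$ is elementary abelian and $V=[V,N]$. Suppose that $N\leq AQ\cap BQ$, and that $N/Q$ has a $p'$-subgroup lying in no proper subgroup of $p$-power index. Then $V=V_A+V_B$. In particular, if $\Phi=\Phi(Q)$ and $A$ or $B$ is irreducible on $V$, then $A$ or $B$ contains $N$.
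\end{lemma}

\begin{proof}
We may factor out $\Phi$. Then $U=V_A+V_B$ is $N$-invariant. The group $A$ is transitive on the set of $V_A$-orbits on the cosets of $B$. So the orbits of $K=(A\cap N)/V_A\cong N/Q$ on this set have equal length.

The $V_A$-orbits inside the $N$-orbit of the coset $B$ form a copy of $V/U$, on which $K$ acts affinely. Hence the common length is a power of $p$. Every $p'$-subgroup of $K$ fixes a point of $V/U$, namely the centroid of one of its orbits. By hypothesis the common length is therefore $1$, and so $V=[V,N]\leq U$.
\end{proof}

The next lemma collects what we quote about almost simple groups.

\begin{lemma}\label{quoted}
Let $X=KL$ be almost simple with socle $S$, where neither $K$ nor $L$ contains $S$.
\begin{enumerate}[\rm(a)]
\item \cite[Theorem~1.1]{BP} Suppose that every prime divisor of $|S|$ divides $|K\cap S|$ and $|L\cap S|$, and that $K$ and $L$ have the same nonabelian composition factors. Then $K^{(\infty)}\cong L^{(\infty)}\cong S_0$, where $(S,S_0)$ is $(\A_6,\A_5)$, $(\M_{12},\M_{11})$, $(\Sp_4(q),\SL_2(q^2))$ with $q\geq4$ even, or $(\POm_8^+(q),\Omega_7(q))$.
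\item \cite{LPS} If $S=\PSL_2(q)$ with $q\neq9$, then $K$ or $L$ is solvable.
\item \cite[Proposition~4.1]{LX} Suppose that $K$ and $L$ are solvable, and put $m=|K||L|/\gcd(|K|,|L|)^2$. Then either $S=\PSL_2(q)$ with $q\geq11$ and $m>4(q+1)$, or $S$ appears below and $m$ is divisible by the number under it.
\[
\begin{array}{ccccc}
\A_5&\PSL_2(7)&\PSL_2(8)&\A_6&\PSL_3(3)\\
15&28&21&15&104\\[1mm]
\PSL_3(4)&\PSL_3(8)&\PSU_3(8)&\PSU_4(2)&\M_{11}\\
35&73&19&5&11
\end{array}
\]
\end{enumerate}
\end{lemma}

The values in~(c) are read from the list of factorizations in~\cite{LX}. In the generic case for $\PSL_2(q)$, the factors normalize a dihedral and a Borel subgroup. Then $\gcd(|K|,|L|)\leq2|X:S|$, which gives the inequality.

\section{Strategy of the proof}

\subsection{Reduction to almost simple groups}\label{sec:red}

Take a vertex-primitive $2$-arc-transitive digraph $\Ga$ of valency at least $2$ and of least order. This order is at most $n_0$. By~\cite[Theorem~3.1]{P1989}, $\Aut(\Ga)$ has no regular normal subgroup. Suppose that $\Aut(\Ga)$ is not almost simple. By~\cite[Theorem~1.2 and Corollaries~1.4 and~1.5]{GX}, either $\Ga$ has $|S|^{|S|-1}>n_0$ vertices for a nonabelian simple group $S$, or $\Ga$ is a proper direct power of a vertex-primitive $2$-arc-transitive digraph. Both contradict minimality. So it suffices to show that $\Ga\cong\Ga_7$ under the following hypothesis, which holds from now on.

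\begin{hypothesis}
The digraph $\Ga$ is $G$-vertex-primitive and $(G,2)$-arc-transitive, with valency $k\geq2$ and at most $n_0$ vertices. The group $G$ is almost simple with socle $T$. We fix a $2$-arc $(u,v,w)$ and $g\in T$ with $(u,v)^g=(v,w)$, and put
\[
H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g.
\]
\end{hypothesis}

Lemma~\ref{basic} gives $H=AB$, $G=TA=TB$ and $k=|T_v:T_{uv}|$. Also
\[
|H|=k^2|A\cap B|,\qquad\text{and so}\qquad|A|_r^2\geq|H|_r\ \text{ for every prime }r.
\]
No element of $G$ interchanges $u$ and $v$. Reversing all arcs interchanges the roles of $A$ and $B$. For $X\unlhd H$ we write $X_u$, $X_v$, $X_w$ for $X^{g^{-1}}$, $X$, $X^g$.

\subsection{Normal subgroups and Sylow subgroups}

\begin{lemma}\label{normal}
Let $1\neq X\unlhd A$.
\begin{enumerate}[\rm(a)]
\item $X^g$ is not $H$-conjugate to $X$, and no element of $\Nor_G(X)$ maps $u$ to $v$.
\item $X$ is none of $H^{(\infty)}$, $\bO^r(H)$ and $\bO^{r'}(H)$.
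\item Let $Q$ be weakly closed in a Sylow $p$-subgroup of $T$, with $\Nor_T(Q)\leq T_v$. Then $Q$ and $Q^{g^{-1}}$ do not both normalize $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X^g=X^h$ with $h\in H$, then $A\leq\Nor_H(X)$ and $B\leq\Nor_H(X)^h$. So $X\unlhd H$, and $X$ is normal in $\langle H,g\rangle=G$, which is absurd. If $y\in\Nor_G(X)$ maps $u$ to $v$, then $y^{-1}g\in H$ conjugates $X$ to $X^g$. This proves~(a).

In~(b), $X^g$ would be the corresponding subgroup of $B$, and hence lie in $X$. In~(c), Sylow's theorem and weak closure give $y\in\Nor_T(X)$ with $Q^{g^{-1}y}=Q$, and then $u^y=v$.
\end{proof}

\begin{lemma}\label{burnside}
Let $P$ be a Sylow $p$-subgroup of $T$. Suppose that $P$ is abelian with $|P|>|G:T|_p$, or that $|P|=p^3$ and $p\nmid|G:T|$. Then $P$ is not a normal subgroup of $T_v$.
\end{lemma}

\begin{proof}
Otherwise $X=A\cap P=P_u\cap P_v$ is nontrivial, since $k^2$ divides $|H|$, and in the second case $|X|\geq p^2$. So $X$ is normal in $P_u$ and $P_v$, contrary to Lemma~\ref{normal}(c).
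\end{proof}

\begin{lemma}\label{sylow}
Let $R\leq T$ be a cyclic Sylow $r$-subgroup of $H$, and let $\Delta$ be the set of vertices fixed by $R$. Then $\Nor_T(R)$ is transitive on $\Delta$ and has a non-self-paired orbital there. In particular, $|\Delta|=|\Nor_T(R):\Nor_{T_v}(R)|\geq3$.
\end{lemma}

\begin{proof}
Transitivity follows from Sylow's theorem. A cyclic $r$-group is not a product of two proper subgroups, so $r\nmid k$. Hence $R$ fixes an out-neighbor of $v$.
\end{proof}

\begin{lemma}\label{frattini}
Let $Q$ be a normal $p$-subgroup of $H$ and $V=Q/\Phi(Q)$. If $|V|^2\nmid|H|$, then $A$ and $B$ are reducible on $V$.
\end{lemma}

\begin{proof}
Suppose that $A$ is irreducible. If $Q\nleq A$, then $A\cap Q\leq\Phi(Q)$, so $|V|$ divides $k$. If $Q\leq A$, then $B$ is irreducible on $Q^g/\Phi(Q^g)$. As $Q^g\neq Q$, we get $Q\cap Q^g\leq\Phi(Q^g)$, so $|V|^2$ divides $|QQ^g|$. In both cases $|V|^2$ divides $|H|$.
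\end{proof}

\begin{lemma}\label{invol}
If $H=\Cen_G(\sigma)$ for an involution $\sigma\in T$, then $A$ centralizes an involution $c\in T_v$ with $\sigma\notin\{c,c^g\}$.
\end{lemma}

\begin{proof}
The involutions $\sigma$ and $\sigma'=\sigma^{g^{-1}}$ are not interchanged in $\langle\sigma,\sigma'\rangle$, so $\sigma\sigma'$ has even order. Let $c$ be the involution in $\langle\sigma\sigma'\rangle$.
\end{proof}

\begin{lemma}\label{small}
None of the following holds.
\begin{enumerate}[\rm(a)]
\item $\bO^{3'}(H)=Q{:}3$, where $Q$ is a $2$-group with $|Q/\Phi(Q)|=4$.
\item $H$ has a normal $3$-subgroup $Q$ with $|Q/\Phi(Q)|=9$ and a Sylow $2$-subgroup $P_0$ or $P_0\times2$. Here $P_0\in\{8,\Q_8,\SD_{16}\}$ is faithful on $Q/\Phi(Q)$, and the central involution $t$ of $P_0$ is central in $H$ modulo $Q$.
\item $T_v$ is $\A_4\times\Sy_3$ or $(\A_4\times3){:}2$, and $|G:T|$ divides $6$.
\end{enumerate}
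\end{lemma}

\begin{proof}
(a) Both $A$ and $B$ have order divisible by $3$. So Lemma~\ref{sum} with $N=\bO^{3'}(H)$ contradicts Lemma~\ref{normal}(b).

(b) The group $P_0$ is not a product of two elementary abelian subgroups, so $A$ and $B$ contain elements of order $4$. Every such element is irreducible on $Q/\Phi(Q)$ and has its square in $Qt$. By Lemma~\ref{sum} we may assume that $N=Q\langle t\rangle\leq A$. Then $t^g\in N$, so $Q^g=[Q^g,t^g]\leq N$ and $Q^g=Q$, a contradiction.

(c) Let $Z=\bO_3(T_v)$. If $Z$ lies in $A$ or $B$, then $Z_uZ_v$ and its conjugate $Z_vZ_w$ are Sylow $3$-subgroups of $T_v$, contrary to Lemma~\ref{normal}(a). As $9\nmid k$, it follows that $\bO^2(A\cap T)$ is $\A_4$ or a group of order $3$ other than $Z$. In the first case $g$ normalizes the four-group in $\bO^2(T_v)$. In the second, $A$ and $B$ each normalize a Sylow $3$-subgroup of $T_v$, which is not normal. Both are impossible.
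\end{proof}

\subsection{Stabilizers with one nonsolvable composition factor}

In this subsection $H$ has exactly one nonabelian composition factor $S$, and bars denote images in the almost simple group $H/\Rad(H)$. Call $H$ \emph{tame} if it satisfies two numerical conditions.
\begin{enumerate}[(T1)]
\item $|\Rad(H)|$ is not a multiple of any $m$ allowed for $S$ by Lemma~\ref{quoted}(c).
\item Either $S=\PSL_2(q)$, or each odd prime $r$ dividing $|S|$ satisfies $|H|_r<|S|_r^2$ or divides the order of every nonsolvable subgroup of $S$.
\end{enumerate}
Every candidate to which we apply the next two lemmas is tame. This is seen from its order, and we point out the cases that need attention.

\begin{lemma}\label{cover}
If $H$ is tame, then either $S\leq\ov A\cap\ov B$, or $\ov A^{(\infty)}$ and $\ov B^{(\infty)}$ are nonconjugate subgroups of $\ov H$ isomorphic to $S_0$, with $(S,S_0)$ as in Lemma~$\ref{quoted}$\textup{(a)}. In the latter case, respectively, $\ov H\leq\Sy_6$, $\ov H=\M_{12}$, $\ov H\leq\mathrm{\Gamma Sp}_4(q)$, or $\ov H$ contains no triality.
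\end{lemma}

\begin{proof}
The groups $\ov A$ and $\ov B$ have the same nonabelian composition factors. Suppose that they do not contain $S$. Since $|\ov A|/|\ov B|=|B\cap\Rad(H)|/|A\cap\Rad(H)|$, the number $m$ of Lemma~\ref{quoted}(c) divides $|\Rad(H)|$. So they are nonsolvable by~(T1). Moreover $|\ov A\cap S|_r\geq|S|_r/|H|_r^{1/2}$, and likewise for $\ov B$. So by~(T2), part~(a) or~(b) of Lemma~\ref{quoted} applies. The last sentence holds because $\ov H$ is a product of normalizers of two copies of $S_0$.
\end{proof}

We call the second alternative the \emph{exceptional case}. Put $N=H^{(\infty)}$. Say that $H$ has \emph{type I} if $N$ is quasisimple. Say that $H$ has \emph{type II} if, for $Q=\bO_p(N)$ with some prime $p$:
\begin{itemize}
\item $N/Q$ is quasisimple, and $Q/\Phi(Q)$ has exactly one noncentral $N$-chief factor $V$;
\item $S$ has no proper subgroup of $p$-power index, or $(S,p)$ is $(\A_5,5)$, $(\A_8,2)$ or $(\PSU_4(2),3)$.
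\end{itemize}

\begin{lemma}\label{types}
Let $H$ be tame of type I or II.
\begin{enumerate}[\rm(a)]
\item The exceptional case holds.
\item Suppose that $H$ has type II, that $V=Q/\Phi(Q)$, that $Q$ is a Sylow subgroup of $\Rad(T_v)$, and that at most one class of subgroups $S_0$ is reducible on $V$. Then $(|V|\,|S:S_0|_p)^2$ divides $|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $S\leq\ov A\cap\ov B$. For type I this gives $N\leq A$, contrary to Lemma~\ref{normal}(b). For type II let $\Phi=Q\cap\Phi(N)$. By Gasch\"utz's theorem, $Q/\Phi$ is completely reducible and complemented in the perfect group $N/\Phi$. So it is $0$ or $V$. In the three listed cases, the subgroups $\Sy_3$, $15$ and $5{:}4$ lie in no proper subgroup of $p$-power index. Thus Lemma~\ref{sum} applies, and $A$ or $B$ covers $N/\Phi$. Again $N$ lies in $A$ or $B$.

(b) Say $A$ is irreducible on $V$. Since $\ov B$ is almost simple, $\bO_p(B\cap T)\leq Q$. So $Q\leq A$ would give $Q^g=Q$. Hence $A\cap Q\leq\Phi(Q)$, and $|V|\,|S:S_0|_p$ divides $k$.
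\end{proof}

\subsection{Parabolic subgroups}

\begin{lemma}\label{parabolic}
If $T$ is of Lie type, then $T_v$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that $T_v=P_J$, with Borel subgroup $P_\emptyset$ and Coxeter system $(W,I)$. The group $H$ induces a group of automorphisms of $(W,I)$, and by maximality $I\setminus J$ is a single orbit of it. The arcs correspond to a double coset $P_JzP_J$, where $z\neq1$ is the shortest element of $W_JzW_J$. This orbital of $T$ is $G$-invariant, so $z$ is fixed by the induced automorphisms. Hence any $s\in I\setminus J$ satisfies both $\ell(sz)<\ell(z)$ and $\ell(zs)<\ell(z)$.

The ends of the $2$-arcs correspond to the double cosets in $P_JzP_JzP_J$, and $G$ permutes these transitively. One of them, $P_Jz^2P_J$, is $G$-invariant, so it is the only one. Since $P_\emptyset sP_\emptyset sP_\emptyset\supseteq P_\emptyset sP_\emptyset$, the set $P_JzP_JzP_J$ also contains $(zs)s(sz)=zsz$. Thus $zsz\in W_Jz^2W_J$.

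Let $\lambda$ be a dominant vector with stabilizer $W_J$, and let $\alpha$ be the unit root of $s$. The function $x\mapsto(\lambda,x\lambda)$ is constant on $W_J$-double cosets, but
\[
(\lambda,zsz\lambda)=(\lambda,z^2\lambda)-2(z\lambda,\alpha)(z^{-1}\lambda,\alpha).
\]
If $(z\lambda,\alpha)=0$, then $sz\in zW_J$, and if $(z^{-1}\lambda,\alpha)=0$, then $zs\in W_Jz$. Both contradict the minimality of $z$.
\end{proof}

\section{Non-classical groups}

\subsection{Alternating groups}

We treat $\A_5$ and $\A_6$ later, as $\PSL_2(4)$ and $\PSL_2(9)$.

\begin{lemma}
The group $T$ is not $\A_n$ with $n\geq7$.
\end{lemma}

\begin{proof}
Any two subsets of equal size are interchanged by an even permutation. So $H$ is transitive on the $n$ points.

Suppose that the vertices are the partitions into $t$ blocks of size $m$, and let $v=\{V_1,\dots,V_t\}$. Let $W_i$ be the sum-zero subspace of $\mathbb{R}V_i$. Regard $W=\bigoplus_{i<j}W_i\otimes W_j$ as a submodule of the permutation module on unordered pairs. The summands are irreducible and pairwise nonisomorphic for the base group of $H$, unless $(m,t)=(2,4)$ and $G=\A_8$, when $H$ is not maximal. So $W$ is irreducible for $H$.

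For a vertex $x\neq v$, let $a_x$ be the sum of the pairs lying in a block of $x$. Some block $X$ of $x$ meets two blocks $V_i$ and $V_j$, and it contains neither. Choose $\alpha\in V_i\cap X$, $\alpha'\in V_i\setminus X$, $\beta\in V_j\cap X$ and $\beta'\in V_j\setminus X$. Then $\langle a_x,(\alpha-\alpha')\otimes(\beta-\beta')\rangle\geq1$. So the projections of $a_u$ and $a_w$ to $W$ are nonzero, contrary to Lemma~\ref{vector}.

Thus $H$ is primitive, and $|H|<3^n$ by~\cite[Corollary~1.2]{Mar}. So $n\leq22$, and $H$ is affine or almost simple. Affine groups with $n$ prime, $n=8$, $n=9$ and $n=16$ are excluded by Lemmas~\ref{burnside}, \ref{sylow} (with $r=7$), \ref{small}(b) and~\ref{types}, respectively. For almost simple $H$, Lemma~\ref{types} leaves $\A_6$ or $\Sy_6$ with $n\in\{10,15\}$, which are not maximal, and $\M_{12}$ with $n=12$. The last is excluded by Lemma~\ref{sylow} with $r=11$.
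\end{proof}

\subsection{Sporadic simple groups}

The first two lemmas each include one group of Lie type.

\begin{lemma}\label{twocomp}
The pair $(T,T_v)$ is not $(\g{He},(\A_5\times\A_5).2^2)$, $(\g{HN},(\A_6\times\A_6).\D_8)$ or $(\g F_4(2),\Sy_6\wr2)$.
\end{lemma}

\begin{proof}
Here $E=H^{(\infty)}=L_1\times L_2$ with $L_i\cong S\in\{\A_5,\A_6\}$, and $H/E$ is a $2$-group interchanging the factors. If $S=\A_6$, then $\Nor_H(L_1)$ interchanges the two classes of $\A_5$ in $L_1$. The involutions of $L_1$ and the diagonal involutions of $E$ lie in different $T$-classes. These are $2A$ and $2B$ in $\g{He}$ and $\g{HN}$, and $2C$ and $2D$ in $\g F_4(2)$.

Say $A$ interchanges $L_1$ and $L_2$. The projections of $A\cap E$ have order divisible by $15$, and $|A|_3\geq|S|_3$. Also $A\cap E\neq E$. So $A\cap E$ is a diagonal copy of $S$, or $S=\A_6$ and $A\cap E=\A_5\times\A_5$. By the remark on involutions, $B\cap E$ has the same form.

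Now $|A\cap E\cap B^h|$ does not depend on $h\in H$. In the second case this fails, since we can make the first factors equal, or distinct, without moving the second factors. In the first case it says that $|\Cen_S(\alpha)|$ is constant as $\alpha$ runs over a coset of $S$ in $\Aut(S)$. This is false for $\A_5$ and $\A_6$.
\end{proof}

\begin{lemma}\label{eightyone}
The pair $(T,T_v)$ is not $(\g{HN},3^4{:}2(\A_4\times\A_4).4)$ or $(\Omega_8^+(2),3^4{:}2^3{:}\Sy_4)$.
\end{lemma}

\begin{proof}
The group $T_v$ contains a Sylow $3$-subgroup $P$ of $T$, and $P/Q$ acts on $Q=\bO_3(T_v)=3^4$ as a subgroup of $\Omega_4^+(3)$. So $Q$ is the only abelian subgroup of order $81$ in $P$, and Lemma~\ref{normal}(c) gives $Q_u\cap Q_v=1$.

As $3^8\nmid|H|$, we have $B\cap Q\neq1$. So $Y=Q_u\cap H$ is a nontrivial normal $3$-subgroup of $A$ with $Y\cap Q=1$. The Sylow $3$-subgroups of $T_v$ containing $Y$ form a proper $A$-invariant subset. Hence $A$, and likewise $B$, is intransitive on the Sylow $3$-subgroups of $T_v$. But one of the factors fixes such a subgroup. For $\Omega_8^+(2)$ it is $YQ$. For $\g{HN}$, if $A$ interchanges the two groups $\A_4$, then $Y$ lies in only one. This contradicts $H=AB$.
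\end{proof}

\begin{lemma}
The group $T$ is not sporadic.
\end{lemma}

\begin{proof}
The candidates are listed in~\cite{Atlas,Wil}. The bound $n_0$ removes the Monster. For $\mathbb B$, $\g{Fi}_{24}'$, $\g J_4$, $\g{Th}$, $\g{Ly}$, $\g{Co}_1$ and $\g{Fi}_{23}$ it leaves only the largest $1$, $3$, $3$, $5$, $6$, $11$ and $11$ maximal subgroups, respectively.

We first apply Lemma~\ref{sylow}. We have $|\Delta|\leq2$ when $(T,T_v,r)$ is one of
\begin{gather*}
(\M_{22},2^3{:}\PSL_3(2),7),\ (\M_{24},2^6{:}(\PSL_3(2)\times\Sy_3),7),\ (\M_{24},2^6{:}3\Sy_6,5),\\
(\g J_1,2^3{:}7{:}3,7),\ (\g{He},\Sp_4(4){:}2,17),\ (\g{Ru},2^{3+8}{:}\PSL_3(2),7),\ (\g{Co}_3,2\times\M_{12},11),\\
(\g{Co}_1,3^6{:}2\M_{12},11),\ (\g{Fi}_{22},\M_{12},11),\ (\g{Fi}_{23},3^3.[3^7].(2\times\PSL_3(3)),13).
\end{gather*}

In Table~\ref{tab}, all orbitals on $\Delta$ are self-paired. In the first four rows, $\Cen_T(R)$ induces a regular abelian normal subgroup inverted by an involution. In the other rows, $\Cen_T(R)$ has at most two orbits on $\Delta$. Within each of them the orbits of $\Cen_{T_v}(R)$ have distinct lengths, which forces self-pairing.

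\begin{table}[ht]
\caption{Applications of Lemma~\ref{sylow}}\label{tab}
\[
\begin{array}{llrrll}\hline
T&T_v&r&|\Delta|&\Cen_T(R)/R&\Cen_{T_v}(R)/R\\\hline
\M_{12}&2^{1+4}{:}\Sy_3&3&9&3^2{:}2&2\\
\g{He}&2^{1+6}.\PSL_3(2)&7&7&\D_{14}&2\\
\g{Ru}&2^{1+4+6}.\Sy_5&5&25&5^2{:}\Q_8&\Q_8\\
\g{Co}_2&(2^4\times2^{1+6}).\A_8&5&25&5^2{:}\SL_2(3)&\SL_2(3)\\
\g{He}&2^6{:}3\Sy_6&5&5&\A_5&\A_4\\
\g{Suz}&2^{4+6}{:}3\A_6&5&10&\A_5&\A_4\\
\g{Suz}&2^{2+8}{:}(\A_5\times\Sy_3)&5&30&\A_6&\Sy_4\\
\g{Co}_2&2^{4+10}.(\Sy_5\times\Sy_3)&5&5&\Sy_5&\Sy_4\\
\g{Co}_1&2^{2+12}{:}(\A_8\times\Sy_3)&7&14&\PSL_3(2)&\Sy_4\\
\g{Co}_1&2^{4+12}.(\Sy_3\times3\Sy_6)&5&25&\A_5\wr2&\A_4\wr2\\
\g{Fi}_{22}&2^{5+8}{:}(\Sy_3\times\A_6)&5&20&\Sy_5&\Sy_3\times2\\
\g{Fi}_{23}&2^{6+8}{:}(\A_7\times\Sy_3)&7&10&\Sy_5&\Sy_4\\
\g{HN}&2^{3+2+6}.(3\times\PSL_3(2))&7&10&\A_5&\A_4\\\hline
\end{array}
\]
\end{table}

Lemma~\ref{burnside} removes the normalizers of Sylow subgroups that are abelian or of order $p^3$. Lemma~\ref{small} removes the other solvable candidates in $\M_{11}$ and $\M_{12}$, and $3^2.3^{1+2}{:}8$ in $\g J_3$.

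The candidates of type I or II are tame. For~(T2), note that the nonsolvable subgroups of $\A_6$ and $\PSL_3(5)$ have order divisible by $5$. Apart from the groups already treated, the conditions of the exceptional case hold at most for $(3^2{:}4\times\A_6).2$ and for
\[
2^4{:}\A_6<\M_{22},\ \ 2^4.\Sy_6<\g{HS},\ \ 3^{1+4}{:}4\Sy_6<\g{Co}_3,\ \ 5^{1+4}{:}4\Sy_6<\g{Ly},\ \ 2^{1+8}.\Omega_8^+(2)<\g{Co}_1.
\]
These five contradict Lemma~\ref{types}(b), since $|H|_p$ is at most $2^8$, $2^9$, $3^7$, $5^6$ and $2^{21}$, respectively.

After Lemmas~\ref{twocomp} and~\ref{eightyone}, the cases below remain. In each local case, $Q=\bO_p(T_v)$ and $V=Q/\Phi(Q)$.

\smallskip\noindent(1) \emph{$4^3.\PSL_3(2)$ in $\g{HS}$ and $\g{O'N}$; $7^2{:}\SL_2(7)$ in $\g{He}$.}
By Lemma~\ref{cover}, $A$ and $B$ cover $\PSL_2(7)$. For $\g{He}$ this contradicts Lemma~\ref{frattini}. In the other groups, $A\cap Q=\bO_2(A\cap T)$ is $1$, $\Phi(Q)$ or $Q$, so it equals its conjugate $B\cap Q$. Hence it is trivial and $2^6\mid k$. But $2^{12}\nmid|H|$.

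\smallskip\noindent(2) \emph{$(3^2{:}4\times\A_6).2$ in $\g{Suz}$ and $\g{O'N}$.}
The exceptional case holds and $|A|_3\geq9$, so $\bO_3(A)$ and $\bO_3(B)$ are nontrivial subgroups of $Q=3^2$. As $H$ is transitive on $Q\setminus\{1\}$, this contradicts Lemma~\ref{normal}(a).

\smallskip\noindent(3) \emph{$3^4{:}2^{1+4}\D_{10}$ in $\g{O'N}$; $3^{1+4}{:}2^{1+4}\Sy_5$ in $\g{Co}_2$; $2^{1+8}.(\A_5\times\A_5).2$ in $\g{HN}$.}
We contradict Lemma~\ref{frattini}. In the first two groups an element of order $5$ is irreducible on $V$. In the third, the two $H$-classes of subgroups of order $3$ have types $3A$ and $3B$. So $|A|_3=3$ would make Sylow $3$-subgroups of $A$ and $B$ conjugate in $H$, although $|A\cap B|_3=1$. Thus $45$ divides $|A|$. The factor that interchanges the two groups $\A_5$ then covers $\A_5\times\A_5$, and is irreducible on $V$.

\smallskip\noindent(4) \emph{$(\A_6\times\A_5).2$ in $\g{Suz}$.}
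Call the two normal subgroups $L'\cong\A_6$ and $L\cong\A_5$. Their elements of order $3$ have types $3C$ and $3A$. Neither factor contains $L'$, and $45$ divides $|A|$.

If $L\leq A$, then the normal subgroup $L^g$ of $B$ is neither $L$ nor inside $L'$. So it is diagonal, and $|B|_3=3$, a contradiction. Thus $L$ lies in neither factor. Since $|A|_3\geq9$, the projections of $A\cap LL'$ and $B\cap LL'$ to $L$ are then proper.

Say the first has order divisible by $5$ and the second has order divisible by $3$. Then $|A\cap L'|_3=9$, so $A$ is solvable. The projection of $B\cap LL'$ to $L'$ is now solvable of order divisible by $5$. This gives $|B|_3=3$ again.

\smallskip\noindent(5) \emph{$2^{4+4}.(\Sy_3\times\Sy_3)$ in $\g{He}$.}
Here $H/Q=\Sy_3\wr2$ acts naturally on $V=2^2\oplus2^2$. Both factors interchange the summands, as $G=TA=TB$. If $9\mid|A|$, then Lemma~\ref{sum} puts $\bO^2(H)$ in $A$ or $B$. Otherwise the Sylow $3$-subgroups of $A$ and $B$ are diagonal, hence conjugate in $H$, although $|A\cap B|_3=1$.

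\smallskip\noindent(6) \emph{$2^{2+6}.3^{1+2}.2^2$ in $\g{Co}_3$; $2^{2+4}.3^2.2$ in $\g J_2$, $\g J_3$ and $\g{McL}$.}
Here $Z=\Z(Q)=\Phi(Q)$ is a four-group whose involutions are $H$-conjugate. The group $Q_A=\bO_2(\bO^2(A))$ and its conjugate $Q_B$ lie in $Q$. Lemma~\ref{normal}(a) applied to $\Phi(Q_A)$ shows that they are elementary abelian.

In $\g{Co}_3$, both factors cover $\Z(3^{1+2})$, which is fixed-point-free on $V$. So $Q_A$ and $Q_B$ cover $V_A$ and $V_B$, which have even dimension. By Lemma~\ref{sum}, one of these has dimension at least $4$. Then $Q_AZ$ or $Q_BZ$ has rank at least $6$, whereas $\g{Co}_3$ has $2$-rank $4$.

In the other groups, $Q$ is a Sylow $2$-subgroup of $\PSL_3(4)$, and $H/Q$ is $3\times\Sy_3$ or $\Sy_3\times\Sy_3$. The two maximal elementary abelian subgroups $E_1$, $E_2$ of $Q$ are interchanged by $H$, say by $A$. If $9\mid|A|$, then Lemma~\ref{sum} applies as in~(5). Otherwise a Sylow $3$-subgroup of $A$ is fixed-point-free on $V$, so $Q_A$ covers $V_A$. Also $Q_A\leq E_1\cap E_2=Z$, so $V_A=0$ and $16\mid k$. Hence $|H|_2=2^8$, $|A|_2=16$, $Z\leq A$, and $|A\cap B|$ is odd. Thus $B\cap Z=1$. So $B\cap Q$ has order $4$ and lies in exactly one $E_i$. Then $B$ normalizes $E_i$, and $|B|_2\leq8$, a contradiction.

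\smallskip\noindent(7) \emph{$5^{1+4}{:}2^{1+4}.5.4$ in $\g{HN}$.}
Say the image of $A$ in $H/Q$ has order divisible by $5$. By Lemma~\ref{frattini} it does not contain $2^{1+4}$, so it avoids the chief factor $2^4$. Thus $16\mid k$, $G=T.2$ and $|A|_2=16$. A Sylow $2$-subgroup $P$ of $H$ has shape $(4\circ2^{1+4}).4$. One of $A$ is an extension of the central $4$ by a cyclic group, so it is abelian. By It\^o's theorem on products of two abelian groups, $P'$ is abelian. But $P'$ covers a hyperplane of $2^4$, so it is not.

\smallskip\noindent(8) \emph{$3^{2+4}{:}2(\A_4\times2^2).2$ in $\g{Suz}$.}
Here $Q$ is a Sylow $3$-subgroup of $\SL_3(9)$, and $H/Q$ acts irreducibly and semilinearly on $V=\F_9^2$. A Sylow $3$-subgroup $P=Q.3$ of $T$ induces transvections on $V$ and has center $Z=\Z(Q)$. By Lemma~\ref{normal}(c), $Z_u\cap Z_v=1$.

We have $|A|_3\geq3^4$, so $|A\cap Q|\geq27$. Subgroups of $Q$ meeting $Z$ trivially have order at most $9$. Thus $A\cap Z\neq1$, and likewise $B\cap Z\neq1$. So $Z_u\cap H$ is a nontrivial $3$-group that avoids $Z$ and centralizes $A\cap Q$. Hence $V_A$ lies in an $\F_9$-line, and $|A|_3\leq27|A\cap Z|$.

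If $Z\leq A$, then $Z_u$ and $Z_v$ commute, so $Z\leq B$ and $|A|_3\geq3^5$. Therefore $|A|_3=27|A\cap Z|$ in all cases. So $V_A$, and likewise $V_B$, is the line fixed by a Sylow $3$-subgroup. Thus $A$ and $B$ lie in conjugate line stabilizers.

\smallskip\noindent(9) \emph{$3^{1+6}{:}2^{3+4}{:}3^2{:}2$ in $\g{Fi}_{22}$.}
Here $H$ permutes the summands of $V=V_1\oplus V_2\oplus V_3$ transitively. The group $E=\bO_2(T_v/Q)=2^{3+4}$ lies in $\Q_8^3$ and contains its center (see~\cite{PSS}). The involutions of $E$ negating one, two and three summands have types $2A$, $2B$ and $2C$.

Say $A$ is transitive on the summands, and let $X$ be the intersection of $E$ with the image of $A\cap T$. Then $|X|\geq8$, and $A$ is reducible on $V$ by Lemma~\ref{frattini}. If $X$ contains the elements of type $2B$, then the $V_i$ are nonisomorphic $X$-modules. So $X$ has no element of order $4$, and $X=\Z(E)$. Otherwise $t=-1$ is the only involution in $X$, and $X\cong\Q_8$. In both cases $|A\cap T|_2\leq16$, so $|A\cap B|_2\leq2$.

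If $X=\Z(E)$, then $B\cap T$ contains a group $2^3$ and so covers a four-group in $\Z(E)$. This gives $|A\cap B|_2\geq4$, a contradiction.

If $X\cong\Q_8$, lift $t$ to an involution of $A$. Then $t^g$ is a square in $T_v$ and has type $2C$, so it also acts as $-1$. By Lemma~\ref{sum}, $V=V_A+V_B$. The subgroups $[\bO_3(A),t]$ and $[\bO_3(B),t^g]$ of $Q$ are conjugate under $g$ and cover $V_A$ and $V_B$. They are abelian, since $g$ does not normalize $\Z(Q)$. So $V_A$ and $V_B$ are totally isotropic, and $\dim V_A=3$. But a $\Q_8$-module on which $t$ acts as $-1$ has even dimension.

\smallskip\noindent(10) \emph{$3^{1+8}.2^{1+6}.3^{1+2}.2\Sy_4$ in $\g{Fi}_{23}$.}
As $2^{12}\nmid|H|$, a factor that is irreducible on the chief factor $2^6$ covers it. It is then irreducible on $V$, contrary to Lemma~\ref{frattini}. So the images $K$ and $L$ of the two factors in $3^{1+2}.2\Sy_4=\mathrm{\Gamma U}_3(2)$ are reducible on $2^6=\F_4^3$.

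This group acts as $\mathrm{AGL}_2(3)$ on the nine isotropic points. Say $K$ is transitive on the four directions. It induces no translations, since $3^{1+2}$ is irreducible. So it centralizes a point reflection and fixes a point. Hence a Sylow $3$-subgroup of $L$ is transitive on the nine points. But a $3$-subgroup of $\GU_3(2)$ that is reducible on $2^6$ fixes a $1$-space of $\F_4^3$, so it is not transitive.
\end{proof}

\subsection{Exceptional groups of Lie type}

We regard $\g G_2(2)'$ and ${}^2\g G_2(3)'$ as classical groups.

\begin{lemma}
The group $T$ is not an exceptional group of Lie type.
\end{lemma}

\begin{proof}
Parabolic subgroups are excluded by Lemma~\ref{parabolic}. For the two $2$-local subgroups of ${}^2\g F_4(2)'$, the number $k$ or $2k$ is a subdegree of ${}^2\g F_4(2)$. These are $10,80,640,1024$ and $12,96,768,2048$, so $k^2\nmid|H|$.

The other candidates are found in~\cite[Chapter~8]{BHRD}, in~\cite{Atlas} for ${}^2\g F_4(2)'$, and in~\cite{NW} for $\g F_4(2)$. For the remaining groups $|T|>n_0^{3/2}$, so $|T_v|^3>|T|$ and~\cite{AB} lists the candidates.

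Those of type I are tame, with one exception. (In ${}^3\g D_4(q)$ we have $q\leq4$ unless $T_v$ is almost simple, and $\Rad(H)$ has odd order when $S=\PSL_3(q)$.) The exception is $S=\PSL_3(4)$ in ${}^3\g D_4(4)$. There one of $\ov A\cap S$ and $\ov B\cap S$ has order divisible by $35$, so it equals $S$, contrary to Lemma~\ref{normal}(b). The exceptional case never holds, because the only relevant groups are $\A_6.2^2$, $\Sp_4(4){:}4$ and $\POm_8^+(q).\Sy_3$.

Lemma~\ref{burnside} removes the normalizers of abelian Sylow subgroups, and $3^{1+2}{:}\D_8$ in ${}^2\g F_4(2)'$. Lemma~\ref{small} removes $8^2{:}\D_{12}$ in $\g G_2(9)$, and $3^2{:}2\A_4$ and $3^{1+2}{:}2\Sy_4$ in ${}^3\g D_4(2)$. Lemma~\ref{twocomp} removes $\Sy_6\wr2$ in $\g F_4(2)$.

For the nonsplit group $2^3.\PSL_3(2)$ in $\g G_2(p)$, Lemma~\ref{cover} gives $H^{(\infty)}\leq A$. For $\A_5\times\PSL_2(64)$ in ${}^3\g D_4(4)$, the order of $A$ is divisible by $91$, so $\bO^{13'}(H)\leq A$. Both contradict Lemma~\ref{normal}(b).

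It remains to treat $T=\g G_2(q)$ with $T_v$ of type $\SL_2(q)\circ\SL_2(q)$. If $q$ is odd, then $H$ is an involution centralizer. The involution $c$ of Lemma~\ref{invol} acts nontrivially on both factors, so $\Cen_{T_v}(c)$ is a $p'$-group. Then $q^2\mid k$, but $q^4\nmid|H|$.

If $q$ is even, then $q\geq4$. The vertices are the orthogonal decompositions $M_1\oplus M_2$ of the symplectic $6$-space with $\dim M_1=2$. By Steinberg's tensor product theorem, $W=\Hom(M_1,M_2)$ is an irreducible $\F_2T_v$-module. The $W$-components of the projections onto the $2$-spaces of $u$ and $w$ are fixed by $A$ and $B$. By Lemma~\ref{vector} we may assume that the first is zero. Then the $2$-space of $u$ lies in $M_2$, where $T_v$ acts as $\Omega_4^+(q)$. So $|T_{uv}|_2\leq2$ and $q^2/2$ divides $k$. Again $k^2\nmid|H|$.
\end{proof}

\section{Classical groups}

Let $T$ be classical with natural module $M$. Where convenient, we regard $\PSL_4^\epsilon(q)$, and $\PSp_4(q)$ with $q$ odd, as orthogonal groups of dimension $6$ and $5$.

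\subsection{Stabilizers of decompositions}

\begin{lemma}\label{two}
Suppose that $\dim M\geq5$, or that $T=\Sp_4(q)$ with $q\geq4$ even. Suppose that $G$ acts semilinearly, with duality allowed if $T$ is linear. Then $T_v$ is not the stabilizer of a decomposition $M=M_1\oplus M_2$ which is orthogonal if $M$ has a form.
\end{lemma}

\begin{proof}
Assume otherwise, with $\dim M_1\leq\dim M_2$. Let $K$ be $\SL(M_2)$, $\mathrm{SU}(M_2)$, $\Sp(M_2)$ or $\Omega(M_2)$, as appropriate. For a vertex $x$, let $\pi_x$ be the projection onto a summand of $x$ isometric to $M_1$. The group $G$ acts on $\mathrm{End}(M)$, with duality acting by transposition, and $G_x$ preserves $\{\pi_x,1-\pi_x\}$.

Let $W$ be the space of endomorphisms that are off-diagonal for $v$, and self-adjoint if there is a form. We claim that $W$ is an irreducible $\F_pH$-module. If there is a form, then $W\cong\Hom(M_1,M_2)$. The group $K$ spans $\mathrm{End}(M_2)$ over $\F_p$, and $\Nor_H(M_1)$ is irreducible on $M_1$ by the maximality of $H$. In the linear case, $\Hom(M_1,M_2)$ and $\Hom(M_2,M_1)$ are nonisomorphic irreducible modules for $\SL(M_1)\times K$, and $H$ interchanges them by maximality. This proves the claim. The trace gives a nondegenerate invariant $\F_p$-form on $W$.

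Let $a,b\in W$ be the off-diagonal parts of $\pi_u$ and $\pi_w$. Suppose that $a=0$ or $b=0$. Then $\pi_u$ and $\pi_v$ commute, and they split $M$ into four pieces. The two pieces on which they differ are isometric, by Witt's theorem. Interchange these two, and correct the determinant and the class modulo $\Omega(M)$ by an isometry of a largest piece. We obtain an element of $T$ interchanging $u$ and $v$, a contradiction.

So $a$ and $b$ are nonzero, and $A$ and $B$ fix them up to sign. Hence $F(h)=\langle a^h,b\rangle$ takes at most two values on $H$. It suffices to show that $F(hy)=F(h)$ for all $h\in H$ and $y\in K$, since then $b$ is orthogonal to $[W,K]=W$.

If $q$ is even or the summands are not similar, there are no signs and $F$ is constant. If the summands are similar but not isometric, the sign is a character of $G$ that is trivial on $T$.

In the remaining case $q$ is odd, and $K$ is generated by groups $U\cong\F_p^m$ of transvections or Siegel transformations. On $U$, the function $y\mapsto F(hy)$ is a polynomial of degree at most $2$ whose quadratic part is zero or nondegenerate. If it is not constant, it takes at least three values, unless it is quadratic and $|U|=3$. That happens only for $K=\Omega_3(3)$. But $\GO_3(3)\wr\Sy_2$ is monomial, so it does not give a maximal subgroup.
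\end{proof}

\begin{lemma}\label{monomial}
If $T=\PSL_t^\epsilon(q)\neq\PSU_4(2)$ with $t\in\{3,4\}$, then $T_v$ is not of type $\GL_1^\epsilon(q)\wr\Sy_t$.
\end{lemma}

\begin{proof}
Suppose that the vertices are frames of $t$ points. Let $D$ be the diagonal subgroup of $G\cap\PGL_t^\epsilon(q)$. Then $(q-\epsilon)^{t-1}/(t,q-\epsilon)$ divides $|D|$, and $|H:D|=t!\,e$ with $e\mid2f$. Let $\ov A,\ov B\leq\Sy_t$ be the groups induced by $A$ and $B$ on the frame $v$.

The common eigenspaces of $D_u\cap D_v$ give partitions of the frames $u$ and $v$ with the same shape. So $\ov A$ and $\ov B$ preserve partitions of that shape, which must therefore be trivial. As $u\neq v$, we get $D_u\cap D_v=1$. Hence $D\cap A$ is faithful on the frame $u$, and is isomorphic to an abelian normal subgroup of $\ov B$. The same holds with $A$ and $B$ interchanged. If $D\cap A$ or $D\cap B$ is trivial, then $|D|$ divides $k$, and so
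\begin{equation}\label{div}
|D|\ \text{ divides }\ t!\,e.
\end{equation}

Let $t=3$, and say $3$ divides $|\ov A|$. A $3$-cycle fixes no involution of $D$, so $D\cap A$ and $D\cap B$ have order $1$ or $3$. If~\eqref{div} holds, then $q-\epsilon\in\{2,6\}$, as $H$ is not maximal for $\PSL_3(4)$. These cases contradict Lemma~\ref{small}(a) and~(c).

Let $t=4$. If an odd prime $r$ divides $q-\epsilon$, then $|D|_r>|H:D|_r$. So $r$ divides $|D\cap A|$ and $|D\cap B|$. Then $r=3$, and $\ov A$ and $\ov B$ both fix a point, which is impossible. Thus $q-\epsilon$ is a power of $2$, and is at least $4$ by maximality. Now $|H|_3=3$, so $\ov A$ and $\ov B$ contain $3$-cycles. Hence $D\cap A$ and $D\cap B$ are trivial or four-groups.

If~\eqref{div} holds, then $|D|=k=16$, $A\cong B\cong\Sy_4\times2$, and $R=A\cap B$ has order $3$. Since $\Cen_D(R)=1$, the normalizers of $R$ in $A$, $B$ and $H$ all have order $12$. This contradicts $|A\cap B|=3$.

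So in both dimensions $D\cap A$ has order $t$ and is regular on the frame $u$. Comparing eigenvalues shows that it is a normal subgroup $Y$ of $H$. For $t=3$ it is generated by $\mathrm{diag}(1,\omega,\omega^2)$, and for $t=4$ it consists of the even sign changes. The same holds for $D\cap B$. Thus $X=Y_u\times Y_v$ is normal in $A$, and is the image of an irreducible group of symplectic type. By~\cite[\S4.6]{KL}, $\Nor_T(X)$ induces at least $\Q_8$ or $\A_6$ on $X$. So it maps $Y_u$ to $Y_v$, and hence $u$ to $v$. This contradicts Lemma~\ref{normal}(a).
\end{proof}

\begin{lemma}\label{sltwo}
The group $T_v$ is not of type $\Sp_2(q)\wr\Sy_3$ with $3\leq q\leq8$, or $\Sp_2(3)\wr\Sy_4$. If $T=\POm_8^+(q)$ with $q\in\{3,4\}$ and $G$ contains a triality, then $T_v$ is not of type $\GO_4^+(q)\wr\Sy_2$.
\end{lemma}

\begin{proof}
Otherwise $H$ has a normal central product $E$ of $t\in\{3,4\}$ copies of $\SL_2(q)$, which it permutes $2$-transitively. Say $A$ is transitive on the copies. We claim that it is primitive. This is clear for $t=3$. In the orthogonal case, $A$ induces a $3$-cycle because $G=TA$. In the symplectic case with $q=3$, a $3$-element $y\in H$ lies in $E$ if and only if $(y-1)^2=0$ on $M$. So $A$ and $B$ both contain $3$-elements outside $E$, and the claim follows.

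Let $q\geq4$. Put $r=5$ if $q\leq5$, and $r=7$ otherwise. Comparing $|A|^2$ with $|H|$ shows that $3r^2$ divides $|A\cap E|$, and that $A\cap E$ has even order modulo $\Z(E)$ when $q=7$. So $A\cap E$ projects onto each $\PSL_2(q)$, and it is not diagonal. By primitivity $E\leq A$, contrary to Lemma~\ref{normal}(b).

Let $q=3$. Put $Q=\bO_2(E)$ and $Q/\Phi(Q)=V=V_1\oplus\dots\oplus V_t$. Then $|V|^2\nmid|H|$. If $t=4$, then $|H|_3=3^5$. If $t=3$, then up to conjugacy $A$ and $B$ both contain the center of the Sylow subgroup $3\wr3$. In either case $|A|_3\geq27$, so the image of $A\cap E$ in $E/Q=3^t$ has order at least $9$. By primitivity, its kernels on the $V_i$ are proper and pairwise distinct. So $A$ is irreducible on $V$, contrary to Lemma~\ref{frattini}.
\end{proof}

\subsection{The subgroup $\A_6$ in dimension $3$}

\begin{lemma}\label{asix}
If $T=\PSL_3^\epsilon(q)$ and $T_v=\A_6$, then $\Ga\cong\Ga_7$.
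\end{lemma}

\begin{proof}
By~\cite[Tables~8.4 and~8.6]{BHRD} and the bound $n_0$, either $\epsilon=+$ and $q\in\{4,19,31,49\}$, or $\epsilon=-$ and $q\in\{11,29,41\}$. For $q=4$ the subdegrees are $1$, $10$ and $45$, so all orbitals are self-paired. Let $q>4$.

By Lemma~\ref{types}, $K=T_{uv}$ and $L=T_{vw}=K^g$ are nonconjugate subgroups $\A_5$ of $T_v$. So $D=K\cap L\cong\D_{10}$. Lift $K$, $L$ and $D$ isomorphically to $\SL_3^\epsilon(q)$, and lift $g$.

Multiplying $g$ by an element of $K$, we may assume that $g$ normalizes $D$. The character of $D$ is not invariant under outer automorphisms, so we may even assume that $g$ centralizes $D$. Let $z\in D$ have order $5$, and let $e=\frac15\sum_iz^i$ be the projection onto its fixed line. Then $g=\lambda(1+(t-1)e)$ with $\lambda^{q-\epsilon}=1$ and $\lambda^3t=1$. Hence
\begin{equation}\label{cube}
t^{j}=1,\qquad\text{where }j=(q-\epsilon)/3.
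\end{equation}

Take an involution $x\in D$, and an involution $y\neq x$ in $K$ commuting with $x$. Write $y=2\pi-1$, where $\pi$ is a projection of rank $1$, and put $c=\tr(\pi e)$. The coset $y\langle z\rangle$ consists of one involution, two elements of order $3$ and two conjugate elements of order $5$. So $2c-1=\tr(ye)=\pm1/\sqrt5$, and $c(1-c)=1/5$.

The groups $\langle x,y\rangle\leq K$ and $\langle x,y^g\rangle\leq L$ are the two four-groups in $\Cen_{\A_6}(x)=\D_8$. So $yy^g$ has order $4$ and trace $1$, which gives $\tr(\pi\pi^g)=1/2$. As $\pi$ has rank $1$,
\[
\tfrac12=\tr(\pi\pi^g)=\tr(\pi g)\,\tr(\pi g^{-1})=1+c(1-c)(t+t^{-1}-2).
\]
Therefore $t+t^{-1}=-1/2$. This yields the following values.
\[
\begin{array}{c|cccc}
q&11&19&29,\ 31&41\\
j&4&6&10&14\\
1+t^j+t^{-j}&3\cdot11/2^4&3\cdot19/2^6&3\cdot29\cdot31/2^{10}&3\cdot41\cdot379/2^{14}
\end{array}
\]
Each value is zero in $\F_q$, contradicting~\eqref{cube}. Thus $T=\PSL_3(49)$, and $\Ga$ has $n_0$ vertices.

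It remains to show that $\Ga$ is unique. The three classes of $\A_6$ in $T$ are fused in $\Aut(T)$, and $|\mathrm{Out}(T)|=12$. No outer automorphism centralizes $T_v$, so the normalizer of $T_v$ in $\Aut(T)$ is $\Aut(\A_6)$. It interchanges the two classes of $\A_5$. Up to isomorphism we may therefore prescribe $T_v$, and then $K$ and $L$ by the choice of $u$ and $w$.

Now $K$ is absolutely irreducible, and its character is not invariant under the outer automorphism. So $\Nor_T(K)=K$. Hence the equation $K^g=L$ determines the coset $Kg$, the vertex $w=v^g$, and the arc set $(v,w)^T$. Since $\Ga_7$ satisfies the hypothesis of the lemma, $\Ga\cong\Ga_7$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $T$ is classical and is not $\PSL_4(2)\cong\A_8$. By Lemma~\ref{parabolic}, $T_v$ is not parabolic. For $\PSU_4(2)\cong\PSp_4(3)$, applying this to both descriptions leaves only $\Sp_4(2)$. In $\POm_8^+(q)$, a triality turns the types $\GO_4^+(q^2)$ and $\Sp_2(q)\otimes\Sp_4(q)$ into stabilizers of two orthogonal summands. Lemma~\ref{two} removes all stabilizers of two summands in its range.

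We read the other maximal subgroups of index at most $n_0$ from~\cite[Chapter~8]{BHRD} when $\dim M\leq12$, and from~\cite{AB,KL} in larger dimensions. (The closest misses are the types $\Sp_2(5)\otimes\GO_3(5)$, $\GU_2(3)\wr\Sy_3$ and $2^6.\Omega_6^-(2)$ in $\PSp_6(5)$, $\PSU_6(3)$ and $\PSp_8(3)$. Their indices exceed $3.17\cdot10^{10}$.) After Lemmas~\ref{monomial} and~\ref{sltwo}, the following remain.

\smallskip\noindent(1) \emph{Normalizers of a nontrivial abelian Sylow subgroup of odd order.}
These are the normalizers of Singer tori, the dihedral subgroups of $\PSL_2(q)$ other than $2$-groups, and the torus normalizers in $\Sp_4(2^f)$ and of type $(q^2+1)^2$ in $\POm_8^+(q)$. Lemma~\ref{burnside} applies.

\smallskip\noindent(2) \emph{Dihedral $2$-subgroups of $\PSL_2(q)$.}
Here $q$ is $9$ or a prime. By Lemmas~\ref{invol} and~\ref{normal}(a), $H=\Cen_H(c)\Cen_H(c^g)$ for noncentral involutions $c,c^g\in T_v$ that are not $H$-conjugate. By maximality, $q\neq9$ and $H=T_v$ has order at least $16$. But the product of the two centralizers has order $8$.

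\smallskip\noindent(3) \emph{Small solvable groups.}
Lemma~\ref{small}(a) covers $\GL_2^\epsilon(3)$ and $\Sy_4$ in $\PSL_3^\epsilon(3)$. It also covers $\A_4$ and $\Sy_4$ in $\PSL_2(q)$, except for $q=27$, where Lemma~\ref{frattini} applies. Lemma~\ref{small}(b) covers $3^2{:}\Q_8$ and $3^2{:}2\A_4$ in $\PSL_3^\epsilon(q)$, and the type $\GU_3(2)\times\GU_1(2)$ in $\Omega_8^+(2)$.

\smallskip\noindent(4) \emph{Three orthogonal groups.}
The group $3^4{:}2^3{:}\Sy_4<\Omega_8^+(2)$ is excluded by Lemma~\ref{eightyone}.

For $3^5{:}2^4{:}\Sy_5<\Omega_{10}^-(2)$, take $R\leq A\cap B$ of order $5$. The only proper nonzero $R$-submodules of $V=3^5$ are $\Cen_V(R)$ and its orthogonal complement. By Lemma~\ref{frattini}, both $A$ and $B$ stabilize $\Cen_V(R)$, but $H$ does not.

For $2^{3+6}{:}\PSL_3(2)<\POm_8^+(3)$, use Lemma~\ref{sylow} with $r=7$. The group $\Nor_T(R)$ induces a regular group of order $8$ on $\Delta$. A triality acts nontrivially on its subgroup $\Cen_T(R)/R=2^2$, so it is elementary abelian. All its orbitals are then self-paired.

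\smallskip\noindent(5) \emph{Groups of type II.}
These are:
\begin{itemize}
\item $2^4.\A_5$ or $2^4.\Sy_5$ in $\PSp_4(p)$, and $2^4.\A_6$ or $2^4.\Sy_6$ in $\PSL_4^\epsilon(p)$;
\item $5^2{:}\SL_2(5)$ in $\PSU_5(4)$;
\item the monomial subgroups of $\PSU_5(q)$ with $q\leq4$, $\PSU_6(2)$, $\PSU_7(2)$, $\Omega_7(3)$, $\Omega_7(5)$, $\POm_8^+(3)$ and $\Omega_9(3)$.
\end{itemize}
They are tame. By Lemma~\ref{types}, $S=\A_6$, and $2^{10}$ or $3^{10}$ divides $|H|$ according as $V=2^4$ or $3^4$. This is false.

\smallskip\noindent(6) \emph{Groups of type I.}
These are tame as well. (If $S=\PSL_2(q_1)$ and $T_v$ is not almost simple, then $\Rad(H)$ is a subgroup of a cyclic group of order $q_1\pm1$, extended by a group of order at most $2$. For $\PSU_3(4)$ in $\Omega_8^+(4)$, every nonsolvable subgroup has order divisible by $5$.) So the exceptional case holds.

The condition on $\ov H$ in Lemma~\ref{cover} excludes $\PGL_2(9)$ in $\PSL_2(81)$, $\PSL_3^\epsilon(9)$ and $\PSL_4(3)$. It also excludes $\M_{10}$ in $\PSU_3(5)$ and $\PSU_4(3)$, and $\M_{12}.2$ in $\Omega_{10}^-(2).2$. For $\SL_2(9)$ in $\PSL_3^\epsilon(9)$, both $A^{(\infty)}$ and $B^{(\infty)}$ contain the central involution, contrary to Lemma~\ref{normal}(a). In the next four cases, $A^{(\infty)}$ and $B^{(\infty)}$ cannot be conjugate in $T$.
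\begin{itemize}
\item $\PSL_2(9)<\PSL_2(9^r)$ with $r$ odd. Their elements of order $3$ lie in different $T$-classes.
\item $\A_6<\Omega_5(p)$. Their elements of order $3$ have Brauer character values $2$ and $-1$ on $M$.
\item $\Sp_4(q_1)'$ with $q_1$ even, in $\PSL_4^\epsilon(q_1)$ or as a subfield or field extension subgroup of a symplectic group. The elements of order $3$ are fixed-point-free on $M$ in exactly one of the two.
\item $\Omega_8^+(q)<\Sp_8(q)$, and $\Omega_8^+(2)$ in $\POm_8^+(3)$ or $\Omega_8^+(4)$. Exactly one of the two is irreducible on a suitable $8$-dimensional module. (In $\Sp_8(q)$, the two irreducible classes are fused in $H$.)
\end{itemize}
The only candidate left is $\A_6<\PSL_3^\epsilon(q)$. Lemma~\ref{asix} now gives $\Ga\cong\Ga_7$, which proves Theorem~\ref{main}.\qed

\end{document}
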